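# Structural stability, potential stability and D-stability are complete for the theory of the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a digraph supports a Hurwitz matrix is ∃ℝ-complete. So is deciding whether a sign pattern is potentially stable. Some stable digraphs support only Hurwitz matrices that need exponentially many bits. We also prove that deciding D-stability is ∀ℝ-complete, and in particular coNP-hard. The reduction for the first two problems reverses the cycle-gain analysis of Duan, Jafarpour and Bullo: we design graphs whose cycle gains carry out a prescribed computation.

## 1. Introduction

A real matrix or polynomial is *Hurwitz* if all its eigenvalues or roots have negative real part. A matrix $A$ is *supported* on a digraph $G$, with loops allowed, if $A_{vu}=0$ whenever $u\to v$ is not an arc. We study three classical problems.

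- **Structural stability.** Does a given digraph support a Hurwitz matrix?
- **Potential stability.** Is a given pattern in $\{+,-,0\}^{n\times n}$ the sign pattern of a Hurwitz matrix?
- **D-stability.** Given a rational matrix $A$, is $DA$ Hurwitz for every positive diagonal $D$?

The class ∃ℝ consists of the problems that reduce in polynomial time to real solvability of systems of polynomial equations and inequalities. It satisfies NP ⊆ ∃ℝ ⊆ PSPACE. The complements of these problems form the class ∀ℝ.

### Previous results

**Structural stability.** Belabbas [3] proved a necessary condition: for each $k\le n$, some set of disjoint cycles covers exactly $k$ vertices. He also proved that a nested sequence of such vertex sets is sufficient. Symmetric digraphs were settled by Kirkoryan and Belabbas [16].

The strongest complexity results I know are those of Poças, Ramos and Pequito [22], from November 2026. They strengthen the necessary condition, place the necessary conditions in RP, and prove that the sufficient condition is NP-complete. They show that none of these conditions characterizes stability. They leave open both the complexity of stability itself and the existence of a tractable graphical criterion.

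**Potential stability.** The problem dates from the 1960s [19]. Known results include sufficient conditions based on nested principal minors, recursive constructions, and results for small orders [13, 14]. I know of no previous hardness result.

**D-stability.** The problem goes back to Arrow and McManus [2]. Characterizations are known for small orders and special classes, such as order three [6] and tridiagonal matrices [7]. Kushel's survey [17] calls the general case one of the most important old problems of matrix stability. Chen, Fan and Yu [8] reduce D-stability *to* a structured singular value problem, which gives no lower bound. D-stability is often said to be NP-hard, but I know of no previous proof.

**Related hardness results.** Static output feedback stabilization was shown in 2026 to be NP-hard by several groups, and ∃ℝ-complete by Liu; see [18] and its references. Liu also separates constraints into different coefficients of a characteristic polynomial. Those reductions rely on prescribed numerical plant data. A digraph or sign pattern cannot prescribe the magnitude of any nonzero entry, or force two entries to be equal.

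### New results

The *sign rank* of $S\in\{+,-\}^{m\times m}$ is the least rank of a real matrix with sign pattern $S$.

**Theorem 1.** *Structural stability and potential stability are ∃ℝ-complete.*

*More precisely, from $S\in\{+,-\}^{m\times m}$ one can construct in polynomial time a strongly connected digraph $G$ with $O(m^5)$ vertices, and a vertex $h$ lying on every cycle, such that the following are equivalent.*

*(a) $S$ has sign rank at most 3.*

*(b) $G$ supports a Hurwitz matrix.*

*(c) $G$ supports a Hurwitz matrix that is negative on all arcs into $h$ and positive on all other arcs.*

**Corollary 2.** *There are $c>0$ and stable digraphs of arbitrarily large order $n$ on which every rational Hurwitz matrix has encoding length at least $2^{cn^{1/10}}$.*

A matrix is *strongly D-stable* if all real matrices in some neighbourhood of it are D-stable.

**Theorem 3.** *D-stability is ∀ℝ-complete. Hardness holds for Hurwitz integer matrices $A$ with $A+A^{\mathsf T}\preceq0$ and polynomially bounded entries, even under the promise that $A$ is either strongly D-stable or not D-stable.*

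So none of the three properties has a polynomial-time criterion unless P = NP. This answers both questions of [22]. Unless NP = ∃ℝ, stable digraphs cannot even be characterized by the existence of an efficiently checkable subgraph, vertex ordering or polynomial-size family of cycles. Theorem 3 contrasts with the classical fact that $A+A^{\mathsf T}\prec0$ implies D-stability [2].

### The idea

Duan, Jafarpour and Bullo [9] decide stability of a Metzler matrix from its cycle gains, by expanding determinants over sets of disjoint cycles. They observe that the expansion collapses to a plain sum when any two cycles meet. They also insert vertices into arcs to isolate individual cycles.

For Theorem 1 we use these devices to build hard instances. All cycles pass through one vertex, so each coefficient of the characteristic polynomial is a sum of cycle gains. Inserted paths of suitable lengths isolate the entries of a matrix product in chosen coefficients. The resulting sign patterns are nonnegative outside a single row.

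Theorem 3 uses a disjoint union of 2-cycles. The cycle gains fix the spectrum, and the division of each gain between its two arcs is a free variable. A damping term then imposes equations on these variables.

## 2. Tools

### Cycle gains

Cycles are simple and directed, and a loop is a cycle of length one. Write $A(c)$ for the product of the entries of $A$ along a cycle $c$. The Leibniz formula gives the classical expansion used in [9]:
$$\det(I-tA)=\sum_{\mathcal F}\ \prod_{c\in\mathcal F}\bigl(-A(c)\,t^{|c|}\bigr),$$
where $\mathcal F$ ranges over the sets of pairwise vertex-disjoint cycles.

Suppose every cycle contains the vertex $h$. Give the arc $u\to v$ the *weight* $A_{vu}$ if $v\ne h$, and $-A_{hu}$ if $v=h$. The *gain* $w(c)$ of a path or cycle is the product of its weights. Then
$$g(t):=\det(I-tA)=1+\sum_c w(c)\,t^{|c|}. \tag{1}$$
The roots of $g$ are the reciprocals of the nonzero eigenvalues of $A$. So an $n\times n$ matrix $A$ is Hurwitz if and only if $g$ is Hurwitz of degree exactly $n$.

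### Hurwitz polynomials

We count nonzero constants as Hurwitz. The first lemma is known (see [15]); we include a short proof.

**Lemma 4.** *If $\sum_{j=0}^n a_jt^j$ is Hurwitz of degree $n$ and $a_0>0$, then all $a_j$ are positive and*
$$a_ka_{k+3}<a_{k+1}a_{k+2}\qquad(0\le k\le n-3).$$
*For $n=3$ the converse holds.*

*Proof.* Positivity follows by factoring over ℝ. The cubic case is the Routh–Hurwitz criterion.

Extend coefficient sequences by zeros, and put $\Delta_k(a)=a_{k+1}a_{k+2}-a_ka_{k+3}$. We prove $\Delta_k(a)>0$ for $0\le k\le n-2$ by induction on $n$. The case $k=n-2$ is trivial, so let $k\le n-3$.

Put $c=a_0/a_1$. Set $b_j=a_{j+1}$ for even $j$, and $b_j=a_{j+1}-ca_{j+2}$ for odd $j$. By Routh's reduction, $\sum b_jt^j$ is Hurwitz of degree $n-1$. Direct substitution gives
$$\Delta_k(a)=\begin{cases}a_1b_1,&k=0,\\ \Delta_{k-1}(b),&k\ge2\text{ even},\\ \Delta_{k-1}(b)+c\,(b_{k+1}^2-b_{k-1}b_{k+3}),&k\text{ odd}.\end{cases}$$
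In the last case, induction gives $b_kb_{k+1}>b_{k-1}b_{k+2}$ and $b_{k+1}b_{k+2}>b_kb_{k+3}$. Multiplying these yields $b_{k+1}^2>b_{k-1}b_{k+3}$. So all three expressions are positive. ∎

The second lemma is a separation of scales in the style of Fisher and Fuller [11].

**Lemma 5.** *Let $g_\rho(t)=\sum_{j=0}^{k+d}a_j(\rho)t^j$. Suppose that, as $\rho\downarrow0$,*
$$a_j(\rho)\to a_j\quad(0\le j\le k),\qquad \rho^{-j}a_{k+j}(\rho)\to b_j\quad(0\le j\le d).$$
*Suppose $a(t)=\sum_{j\le k}a_jt^j$ and $b(t)=\sum_{j\le d}b_jt^j$ are Hurwitz of degrees exactly $k$ and $d$. Then $g_\rho$ is Hurwitz of degree $k+d$ for all small $\rho>0$.*

*Proof.* We have $g_\rho\to a$ locally uniformly. By Rouché's theorem, $k$ roots of $g_\rho$ tend to the roots of $a$.

Also $(\rho/z)^kg_\rho(z/\rho)\to b(z)$ locally uniformly on $\mathbb C\setminus\{0\}$. So $d$ roots of $g_\rho$ have the form $z/\rho$, with $z$ tending to the roots of $b$.

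For small $\rho$ the two groups are disjoint and lie in the open left half-plane. They account for all roots. ∎

### Sign rank

The next fact is due to Basri et al. and to Bhangale and Kopparty (see [4]), combined with Mnëv's theorem. We recall the argument because Corollary 2 uses it.

**Lemma 6.** *Deciding whether $S\in\{+,-\}^{m\times m}$ has sign rank at most 3 is ∃ℝ-hard.*

*Proof.* Realizability of uniform oriented matroids of rank 3, equivalently stretchability of simple pseudoline arrangements, is ∃ℝ-complete [21, 23]; see also [20].

Such an oriented matroid on $\ell$ elements has exactly $\ell^2-\ell+2$ topes, and an oriented matroid is determined by its topes [5]. The topes can be listed in polynomial time by filling in the two zeros of each cocircuit in all possible ways. Let $S$ have the topes as its rows.

A realization by vectors in $\mathbb R^3$ gives a matrix of rank at most 3 with sign pattern $S$. Conversely, suppose $UV$ has sign pattern $S$, where $V$ is $3\times\ell$. The planes orthogonal to the columns of $V$ cut $\mathbb R^3$ into at most $\ell^2-\ell+2$ open regions. The rows of $U$ lie in that many different regions. So the columns of $V$ have exactly the prescribed topes, and they realize the oriented matroid.

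Repeating columns makes $S$ square without changing its sign rank. ∎

## 3. Proof of Theorem 1

By Lyapunov's theorem, $A$ is Hurwitz if and only if $A^{\mathsf T}WW^{\mathsf T}+WW^{\mathsf T}A=-I$ for some real square $W$. So both problems lie in ∃ℝ. By Lemma 6, it remains to construct $G$ and prove the equivalence. The implication (c) ⇒ (b) is trivial.

### 3.1 The digraph

Put
$$N=m^2,\qquad K=4N(N+1)+6,\qquad L=(2m+6)K.$$
The vertices are $x_1,\dots,x_K$ and $y_1,\dots,y_L$, so $n=K+L=O(m^5)$. Let $h=x_1$, and also write $y_0=h$.

The vertices $y_K,y_{2K},\dots,y_L$ are called *special*. In this order, they are also named
$$v_0,\dots,v_m,\quad z_1,\dots,z_4,\quad u_0,\dots,u_m.$$

Number the pairs $(i,j)\in\{1,\dots,m\}^2$ by $q=1,\dots,N$. If $q$ corresponds to $(i,j)$, define
$$(\alpha_q,\beta_q)=\begin{cases}(0,j)&\text{if }S_{ij}=-,\\ (j,0)&\text{if }S_{ij}=+,\end{cases}\qquad k_q=4(N+1)q+3.$$
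The *blocks* $B_q=\{k_q,\dots,k_q+3\}$ are disjoint subsets of $\{1,\dots,K\}$, and $B_N$ ends at $K$.

The arcs are as follows.

1. *Line arcs:* $x_k\to x_{k+1}$ for $1\le k<K$, and $y_j\to y_{j-1}$ for $1\le j\le L$.
2. *Matrix arcs:* $u_i\to z_l$ and $z_l\to v_j$, for $0\le i,j\le m$ and $1\le l\le4$.
3. *Entry arcs:* $e_q:x_{4Nq}\to u_0$ and $e'_q:x_{4Nq+2}\to u_i$, where $q$ corresponds to $(i,j)$.
4. *Exit arcs:* $f_q:v_{\alpha_q}\to y_{4q}$ and $f'_q:v_{\beta_q}\to y_{4q+1}$.
5. *Return arcs:* $x_k\to h$, for each $k\in\{1,\dots,K\}$ that lies in no block.
6. *Long arcs:* $x_K\to y_j$ for $1\le j\le L$.

These arcs are all distinct. Every arc that does not enter $h$ goes forward in the order
$$x_1,\dots,x_K,\ y_L,\dots,y_1.$$
So every cycle contains $h$ and is determined by its vertex set. This order is itself a Hamiltonian cycle, so $G$ is strongly connected.

Call an arc *late* if it is a long arc, or a line arc $y_j\to y_{j-1}$ with $j\ge K$. A cycle with no late arc is of one of two kinds.

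- A *return cycle* $x_1\cdots x_k$. Its length $k$ lies in no block.
- A *test cycle*. It follows the $x$-line, takes an entry arc, two matrix arcs and an exit arc, and then follows the $y$-line to $h$.

Suppose the entry arc of a test cycle has index $q$ and its exit arc has index $r$. Then its length is
$$4(Nq+r)+3+\varepsilon, \tag{2}$$
where $\varepsilon=0,1,2,3$ for the pairs $(e_q,f_r)$, $(e_q,f'_r)$, $(e'_q,f_r)$, $(e'_q,f'_r)$ respectively.

**Lemma 7.** *The cycles with length in $B_s$ are exactly the test cycles with $q=r=s$.*

*Proof.* We first show that a cycle with a late arc has length greater than $K$. If it uses a long arc, it contains $x_1,\dots,x_K$ and at least one more vertex.

Otherwise, consider its first late arc, starting from $h$. The arc before it is neither a long arc nor a line arc, since it would then be late. It is not an exit arc, since exit arcs end below $y_K$. So the first late arc starts at a special vertex $y_{bK}$. Nonspecial $y$-vertices have only one outgoing arc. Hence the cycle contains the $K$ vertices $y_{bK},\dots,y_{(b-1)K+1}$, as well as $h$.

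So only test cycles can have length in a block. By (2), the length lies in $B_s$ exactly when $Nq+r=Ns+s$. Since $1\le r,s\le N$, this means $q=r=s$. ∎

Now take any matrix supported on $G$, and write $g(t)=\sum a_kt^k$ as in (1). Let $X_{il}$ be the weight of $u_i\to z_l$, and $Y_{lj}$ the weight of $z_l\to v_j$. Put
$$P=XY.$$
This matrix is indexed by $\{0,\dots,m\}^2$ and has rank at most 4.

Fix $q$, corresponding to $(i,j)$, and abbreviate $k=k_q$, $\alpha=\alpha_q$, $\beta=\beta_q$. Let $E,E'$ be the gains of the paths that start at $h$, follow the $x$-line, and end with $e_q,e'_q$ respectively. Let $F,F'$ be the gains of the paths that start with $f_q,f'_q$ respectively and follow the $y$-line to $h$. Equation (1) and Lemma 7 give
$$(a_k,\ a_{k+1},\ a_{k+2},\ a_{k+3})=(EP_{0\alpha}F,\ \ EP_{0\beta}F',\ \ E'P_{i\alpha}F,\ \ E'P_{i\beta}F'). \tag{3}$$

### 3.2 Proof that (b) implies (a)

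Suppose the matrix is Hurwitz. We make no assumption on the signs of its entries.

By Lemma 4, all four numbers in (3) are positive, so all their factors are nonzero. The factors $E,E',F,F'$ cancel in the ratio $a_ka_{k+3}/(a_{k+1}a_{k+2})$. Lemma 4 therefore gives
$$0<\frac{P_{0\alpha}P_{i\beta}}{P_{0\beta}P_{i\alpha}}<1.$$
By the definition of $(\alpha,\beta)$, the number
$$R_{ij}=\frac{P_{00}P_{ij}}{P_{i0}P_{0j}}-1=\frac{P_{00}}{P_{i0}P_{0j}}\left(P_{ij}-\frac{P_{i0}P_{0j}}{P_{00}}\right) \tag{4}$$
has sign $S_{ij}$, for all $1\le i,j\le m$.

The matrix $R$ is obtained by scaling the rows and columns of the Schur complement of $P_{00}$ in $P$. Hence $\operatorname{rank}R=\operatorname{rank}P-1\le3$.

### 3.3 Proof that (a) implies (c)

We must give every arc a positive weight so that $g$ is Hurwitz of degree $K+L$.

**The matrix arcs.** Let $UV$ have sign pattern $S$, where $U$ is $m\times3$ and $V$ is $3\times m$. Add a zero row with index 0 to $U$, and a zero column with index 0 to $V$. Let $Q$ be a $4\times4$ orthogonal matrix with first row $\frac12(1,1,1,1)$. Set
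$$X=\begin{pmatrix}\mathbf 1&\delta U\end{pmatrix}Q,\qquad Y=Q^{\mathsf T}\begin{pmatrix}\mathbf 1^{\mathsf T}\\ \delta V\end{pmatrix}.$$
As $\delta\to0$, all entries of $X$ and $Y$ tend to $1/2$. Fix $\delta>0$ so that they are all positive.

Then $P=\mathbf 1\mathbf 1^{\mathsf T}+\delta^2UV$ is positive. Its row 0 and column 0 consist of ones, and $P_{ij}-1$ has sign $S_{ij}$. Hence, for every $q$,
$$P_{0\alpha}P_{i\beta}<P_{0\beta}P_{i\alpha}. \tag{5}$$

Give weight 1 to the line arcs that are not late. For now, give weight 0 to all remaining arcs. Every cycle uses an entry, return or long arc, so at this point $g=1$.

We now make the remaining weights positive in finitely many steps. After each step $g$ is Hurwitz, and its degree has increased. In each step, $\rho>0$ is chosen small after all earlier weights have been fixed. A cycle is *new* if its gain becomes positive in the current step.

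**Stage 1: degrees up to $K$.** Suppose $g$ is Hurwitz of degree $k-1$.

If $k$ lies in no block, give the return arc $x_k\to h$ weight $\rho$. This adds $\rho t^k$ to $g$. By Lemma 5 with $d=1$, the result is Hurwitz of degree $k$.

If $k=k_q$, we pass through the block in two steps. In both, the new cycles are test cycles whose two indices have maximum $q$. By (2), those with unequal indices have length at most $k-1$. Their gains will tend to 0 with $\rho$, so they do not affect the limits in Lemma 5.

First give $e_q$ and $f_q$ weight $\sqrt\rho$ each. The coefficient of $t^k$ becomes $\rho P_{0\alpha}$, and no higher term appears. By Lemma 5 with $d=1$, the result is Hurwitz of degree $k$. Call the chosen common weight $\eta$.

Next, with a new parameter $\rho$, give $e'_q$ weight $\eta\rho^2$ and $f'_q$ weight $\eta\rho$. By (3), the terms of degree at least $k$ are now
$$\eta^2t^k\bigl(P_{0\alpha}+P_{0\beta}\,\rho t+P_{i\alpha}\,(\rho t)^2+P_{i\beta}\,(\rho t)^3\bigr).$$
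The cubic in parentheses is Hurwitz by (5) and Lemma 4. By Lemma 5 with $d=3$, the result is Hurwitz of degree $k+3$.

At the end of this stage $g$ is Hurwitz of degree $K$, and only the late arcs have weight zero.

**Stage 2: degrees $K+1,\dots,K+L$.** For $j=1,\dots,L$ in turn, do the following.

- If $j<K$, give $x_K\to y_j$ weight $\rho$.
- If $j\ge K$, give $x_K\to y_j$ and $y_j\to y_{j-1}$ weight $\sqrt\rho$ each.

Every new cycle passes through $y_j$, and its gain tends to 0 with $\rho$. The cycle
$$c_j=x_1\cdots x_K\,y_j\,y_{j-1}\cdots y_1$$
has length $K+j$, and its gain is a fixed positive multiple of $\rho$. We claim that every other new cycle is shorter.

Suppose the new cycle uses a long arc. That arc must be $x_K\to y_j$, because the long arcs to higher $y$-vertices still have weight zero. So its vertex set is a proper subset of that of $c_j$.

Suppose it uses no long arc. Then $j\ge K$, and it uses an entry arc, so it contains at most $4N^2+2$ of the $x$-vertices. The line arcs leaving $y_{j'}$ for $j'>j$ still have weight zero, and exit arcs end below $y_K$. So between the entry arc and $y_j$ it uses only matrix arcs. Thus at most two $y$-vertices precede $y_j$, and the length is at most $4N^2+4+j<K+j$.

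This proves the claim. By Lemma 5 with $d=1$, the result is Hurwitz of degree $K+j$.

After step $L$, all weights are positive and $g$ is Hurwitz of degree $n$. The corresponding matrix is Hurwitz and has the sign pattern in (c). This proves Theorem 1. ∎

## 4. Proof of Corollary 2

Goodman, Pollack and Sturmfels [12] proved the following. For some $c'>0$ and arbitrarily large $\ell$, there are $\ell$ points in general position in the plane such that every integer configuration of the same order type has a coordinate of absolute value at least $2^{2^{c'\ell}}$.

Apply Lemma 6 and Theorem 1 to the oriented matroid of these points. This gives a stable digraph $G$ of order $n=O(\ell^{10})$. Let $A$ be a rational Hurwitz matrix supported on $G$, with encoding length $b$.

In time polynomial in $b$ we can compute $R$ from (4), delete its repeated sign columns, and factor it over ℚ as $UV$ with inner dimension 3. By the proof of Lemma 6, the columns of $V$ realize the oriented matroid.

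The all-plus vector is a tope, so some row of $U$ is a linear functional that is positive on all these columns. Make it the first coordinate by a rational change of basis, and divide each column by its first coordinate. This gives rational points in the plane with the original order type, up to reflection.

Clearing denominators gives an integer configuration of bit length $b^{O(1)}$. Hence $b^{O(1)}\ge2^{c'\ell}$, which proves the corollary. ∎

## 5. Proof of Theorem 3

A matrix $A$ fails to be D-stable if and only if there are a positive diagonal $D$, a complex unit vector $x$, and $\lambda$ with $\operatorname{Re}\lambda\ge0$ and $DAx=\lambda x$. So D-stability lies in ∀ℝ.

For hardness we use the problem ETR-INV, which is ∃ℝ-complete [1]. It asks whether a system $\Phi$ of equations of the forms
$$x=1,\qquad x+y=z,\qquad xy=1$$
has a solution with all variables in $[1/2,2]$. We construct a matrix that is not D-stable if $\Phi$ is solvable, and is strongly D-stable otherwise.

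### 5.1 A normal form

For each variable $x$ of $\Phi$, add variables $s,\hat x,\hat s$ and the equations
$$x\cdot x=\hat x,\qquad s\cdot s=\hat s,\qquad \hat s+2\hat x-5x+2=0.$$
These say that $s^2=(2x-1)(2-x)$, which is solvable exactly when $x\in[1/2,2]$. Replace each equation $xy=1$ by $xy=o$, where $o$ is a new variable with the equation $o=1$.

This gives a system $\Psi$ in real variables $\xi_1,\dots,\xi_r$, where $\xi_1$ is one of the original variables. It has three properties.

- It consists of product equations $\xi_a\xi_b=\xi_c$ and affine equations with bounded integer coefficients.
- It has a real solution if and only if $\Phi$ is solvable.
- Every real solution lies in $[-4,4]^r$ and has $\xi_1\ne0$.

### 5.2 Arithmetic by phase conditions

Introduce complex unknowns $Z_a,Z'_a$ for $0\le a\le r$. Call an assignment *admissible* if $\gamma_0Z_0+\sum_{a\ge1}\gamma_aZ_a=0$ for every affine equation $\gamma_0+\sum_{a\ge1}\gamma_a\xi_a=0$ of $\Psi$.

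A *test* is a pair $(p,q)$ of linear forms in the unknowns. An assignment passes it

- *weakly* if $\bar pq\in\mathrm i\,\mathbb R_{\ge0}$;
- *strictly* if $q=\mathrm i\theta p$ for some real $\theta>0$.

Passing strictly implies passing weakly. We use the following tests.

| Type | $p$ | $q$ | Range |
|---|---|---|---|
| T1 | $Z_a$ | $Z'_a$ | $0\le a\le r$ |
| T2 | $Z_a+Z'_a$ | $Z'_a-Z_a$ | $0\le a\le r$ |
| T3 | $5Z_0+Z_a$ | $5Z'_0-Z'_a$ | $1\le a\le r$ |
| T4 | $Z_0+Z'_a$ | $Z'_b+5Z'_0-Z_c-5Z_a$ | each equation $\xi_a\xi_b=\xi_c$ |

For a real vector $\xi$, let $Z(\xi)$ be the assignment with $Z_0=1$, with $Z_a=\xi_a$ for $a\ge1$, and with $Z'_a=\mathrm iZ_a$ for all $a$.

**Lemma 8.**

*(i) If $\xi$ solves $\Psi$, then $Z(\xi)$ is admissible and passes all tests strictly.*

*(ii) Every nonzero admissible assignment that passes all tests weakly is a complex multiple of $Z(\xi)$ for some solution $\xi$ of $\Psi$.*

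*Proof.* (i) Admissibility is clear. For T1 and T2 take $\theta=1$. For T3 take $\theta=(5-\xi_a)/(5+\xi_a)$. For T4 take $\theta=\xi_b+5$, using
$$\mathrm i(\xi_b+5)(1+\mathrm i\xi_a)=\mathrm i(\xi_b+5)-\xi_a\xi_b-5\xi_a.$$
These values of $\theta$ are positive because $\xi\in[-4,4]^r$.

(ii) In T2 we have $\operatorname{Re}(\bar pq)=|Z'_a|^2-|Z_a|^2$. So $|Z'_a|=|Z_a|$, and T1 then gives $Z'_a=\mathrm iZ_a$.

Test T3 now says that
$$\overline{(5Z_0+Z_a)}\,(5Z_0-Z_a)=25|Z_0|^2-|Z_a|^2-10\,\mathrm i\operatorname{Im}(\bar Z_0Z_a)$$
is real and nonnegative. If $Z_0=0$, all unknowns would vanish. So we may scale to $Z_0=1$, and then each $\xi_a:=Z_a$ is real.

In T4 we have $\operatorname{Re}(\bar pq)=\xi_a\xi_b-\xi_c$, so the product equations hold. The affine equations hold by admissibility. ∎

### 5.3 The matrix

List the tests as $(p_j,q_j)$ for $1\le j\le T$. An assignment determines a vector
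$$x=(p_1,\dots,p_T,q_1,\dots,q_T)\in\mathbb C^{2T}.$$
The unknowns themselves occur among the coordinates of $x$, through the tests T1.

The vectors that come from admissible assignments therefore form the complex kernel of an integer matrix $C$ with bounded entries. It has one row for each coordinate of types T2–T4, expressing that coordinate through the T1 coordinates. It also has one row for each admissibility equation.

Define
$$J=\begin{pmatrix}0&I_T\\-I_T&0\end{pmatrix},\qquad A=J-C^{\mathsf T}C.$$
The digraph of $J$ is a disjoint union of 2-cycles. The matrix $A$ is computable in polynomial time and has polynomially bounded integer entries. Moreover,
$$\operatorname{Re}(x^*Ax)=-\|Cx\|^2, \tag{6}$$
so $A+A^{\mathsf T}\preceq0$. The use of such a semidefinite identity to locate imaginary eigenvalues is classical; see [7].

**If $\Phi$ is solvable, then $A$ is not D-stable.** By Lemma 8(i), there are a nonzero $x=(p,q)\in\ker C$ and a positive diagonal $\Theta$ with $q=\mathrm i\Theta p$. Put $D=\operatorname{diag}(\Theta^{-1},\Theta)$. This scaling preserves the gain of every 2-cycle of $J$. We obtain
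$$DAx=DJx=(\Theta^{-1}q,\,-\Theta p)=(\mathrm ip,\,\mathrm iq)=\mathrm ix.$$
So $DA$ is not Hurwitz.

**If $A$ is not strongly D-stable, then $\Phi$ is solvable.** There are real matrices $A_\nu\to A$, positive diagonal matrices $D_\nu$, and unit vectors $x_\nu$ with
$$D_\nu A_\nu x_\nu=\lambda_\nu x_\nu,\qquad\operatorname{Re}\lambda_\nu\ge0.$$
After complex conjugation we may assume $\operatorname{Im}\lambda_\nu\ge0$. For each coordinate $l$, the number
$$\overline{(x_\nu)_l}\,(A_\nu x_\nu)_l=\lambda_\nu\,|(x_\nu)_l|^2/(D_\nu)_{ll}$$
then lies in the closed first quadrant.

Pass to a subsequence along which $x_\nu$ converges to a unit vector $x=(p,q)$. Every $\bar x_l(Ax)_l$ lies in the closed first quadrant. By (6), their real parts sum to $-\|Cx\|^2$. So $Cx=0$, and all these real parts vanish.

Hence $Ax=Jx=(q,-p)$, and $\bar p_jq_j\in\mathrm i\,\mathbb R_{\ge0}$ for every $j$. By Lemma 8(ii), $\Psi$ has a solution. So $\Phi$ is solvable.

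**The matrix $A$ is always Hurwitz.** Suppose $Ax=\lambda x$ with $x\ne0$ and $\operatorname{Re}\lambda\ge0$. We may assume $\operatorname{Im}\lambda\ge0$. By (6), $Cx=0$, so $Jx=\lambda x$. Hence $\lambda=\mathrm i$ and $q=\mathrm ip$.

By Lemma 8(ii), the assignment is a multiple of $Z(\xi)$ for a solution $\xi$ of $\Psi$. In test T3 with $a=1$, the relation $q=\mathrm ip$ reads $5-\xi_1=5+\xi_1$. This contradicts $\xi_1\ne0$.

This proves Theorem 3. ∎
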